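# A dual basis proof that dualizable linear categories are Roos categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kanda proved that a dualizable Grothendieck category whose dual is Grothendieck satisfies Ab4\* and Ab6. We give a short proof that works inside the category and uses only the universal property of the tensor product. It needs no hypothesis on the dual and no presentation by a module category. The same argument shows that every dualizable cocomplete linear category is Grothendieck, a theorem of Stefanich. We also prove the converse implications, and so recover Kanda's characterization in full.

## 1. Introduction

### Definitions

Fix a commutative ring $R$. Categories and functors are $R$-linear unless stated otherwise. Limits and colimits are small.

For cocomplete categories $\mathcal C$ and $\mathcal D$, let $\operatorname{Cocont}(\mathcal C,\mathcal D)$ be the category of cocontinuous functors. Its colimits are computed pointwise. Put $\mathcal C^*=\operatorname{Cocont}(\mathcal C,\operatorname{Mod}R)$.

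The tensor product $\mathcal D\boxtimes\mathcal C$ has the following universal property. For every cocomplete $\mathcal E$, restriction to the pure tensors $D\otimes X$ identifies cocontinuous functors $\mathcal D\boxtimes\mathcal C\to\mathcal E$ with functors $\mathcal D\times\mathcal C\to\mathcal E$ that are linear and cocontinuous in each variable.

For $F\in\mathcal C^*$ and $X\in\mathcal C$, we call
$$F\otimes X\colon\mathcal C\to\mathcal C,\qquad C\mapsto F(C)\otimes_RX$$
a *rank-one functor*. Here $-\otimes_RX$ is left adjoint to $\operatorname{Hom}(X,-)$.

A locally presentable category $\mathcal C$ is *dualizable* if the resulting functor $\Phi\colon\mathcal C^*\boxtimes\mathcal C\to\operatorname{Cocont}(\mathcal C,\mathcal C)$ is an equivalence. A general cocomplete category is *dualizable* if it has a dual $\mathcal D$ with respect to $\boxtimes$. For formal reasons, the definitions agree where both apply [BCJF, Lemma 3.1].

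A *Roos category* is a Grothendieck category that satisfies the following two conditions.

- **Ab4\*.** Products of epimorphisms are epimorphisms.
- **Ab6.** For any family, indexed by $j\in J$, of directed families $(L^j_i)_{i\in I_j}$ of subobjects of an object,
$$\bigcap_{j}\ \sum_{i\in I_j}L^j_i\;=\;\sum_{(i_j)\in\prod_jI_j}\ \bigcap_jL^j_{i_j}.$$

A *Gabriel–Popescu embedding* of a Grothendieck category $\mathcal C$ consists of a generator $U$, the algebra $\Lambda=\operatorname{End}(U)$, the functor $S=\operatorname{Hom}(U,-)\colon\mathcal C\to\operatorname{Mod}\Lambda$, and its left adjoint $Q$.

### Results

**Theorem A.** *Every dualizable cocomplete category is a Roos category.*

**Theorem B.** *For a Grothendieck category $\mathcal C$, the following are equivalent.*

1. *$\mathcal C$ is a Roos category.*
2. *$\mathcal C$ is dualizable and $\mathcal C^*$ is a Grothendieck category.*
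3. *For every (equivalently, some) Gabriel–Popescu embedding, $Q$ has a left adjoint.*
4. *For every (equivalently, some) Gabriel–Popescu embedding, there is a cocontinuous functor $H\colon\mathcal C\to\operatorname{Mod}\Lambda$, not assumed $R$-linear, with $QH\cong\mathrm{id}$.*

Together they show that a cocomplete category is dualizable if and only if it is a Roos category.

### Previous proofs

Theorem B is Kanda's main theorem [K, Theorem 3.5]. Its central implication is (2)⇒(1), stated separately as [K, Theorem 1.3]. Kanda obtains Theorem A by combining it with Stefanich's result that dualizable cocomplete categories are Grothendieck and satisfy Ab4\* [St, Corollary 3.1.19]. I know of two existing routes from dualizability to Ab4\* and Ab6.

*Kanda's proof* takes Gabriel–Popescu embeddings of both $\mathcal C$ and $\mathcal C^*$. It obtains a cocontinuous section of $Q$ from the Lowen–Ramos González–Shoikhet description of $\boxtimes$ [LRS]. It then turns the section into an idempotent ideal using the Eilenberg–Watts theorem, and applies Roos's theorem [Ro].

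*The route through Ramzi's theorem* uses his extension of Lurie's characterization of dualizable stable categories to any presentable base [Ra1, Theorem 1.49]. One presents $\mathcal C$ as a localization of a category of enriched presheaves and shows that the localization functor has a cocontinuous section. One then shows that it has a left adjoint. Over the base $\operatorname{Mod}R$, the exactness properties of presheaves now descend to $\mathcal C$.

There are also ∞-categorical analogues. The stable one is due to Clausen and Scholze (see [E]). The prestable one is due to Levy, Liang and Sosnilo [LLS, Theorem 2.22], who cite Kanda for the abelian statement.

### What is new

The theorems are known, and the contribution is the proof of Theorem A. Both routes above build a presentation of $\mathcal C$, split it, improve the splitting, and transfer the axioms back. We need none of these steps. We imitate the dual basis lemma for projective modules: the identity is built from rank-one functors $F\otimes X$, so lifting problems in $\mathcal C$ can be solved by lifting elements of the modules $F(C)$.

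Section 2 is a complete proof of Kanda's implication (2)⇒(1), without the hypothesis on $\mathcal C^*$ and without quoting any theorem. Section 3 uses the same lemmas in place of Stefanich's result. Section 4 proves the remaining implications by standard arguments, for which no novelty is claimed.

Several ideas come from elsewhere. Lemma 1 is the folklore fact that pure tensors generate. Atomic morphisms were introduced by Ramzi [Ra2, §2]. For presentable categories, Lemma 2 is a weak form of [Ra2, Theorem B]. That paper builds on [Ra1, Theorem 1.49], whereas the weak form has a direct proof of a few lines and suffices here. The deduction of Ab6 follows the familiar proof of the distributive law in a continuous lattice.

## 2. Dualizability implies Ab4\* and Ab6

In Sections 2 and 3, $\mathcal C$ is a dualizable cocomplete category.

**Lemma 1 (induction).** *Let $\mathcal P\subseteq\operatorname{Cocont}(\mathcal C,\mathcal C)$ be a class of functors closed under isomorphisms and colimits. If $\mathcal P$ contains the rank-one functors, then it contains $\mathrm{id}_{\mathcal C}$.*

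*Proof.* Either definition of dualizability gives a cocontinuous functor $\Phi\colon\mathcal D\boxtimes\mathcal C\to\operatorname{Cocont}(\mathcal C,\mathcal C)$ that sends pure tensors to rank-one functors and has $\mathrm{id}_{\mathcal C}$ in its essential image. (For an abstract dual, take $\Phi(D\otimes X)=\mathrm{ev}(-\otimes D)\otimes X$. A triangle identity says that $\Phi(\mathrm{coev}(R))\cong\mathrm{id}_{\mathcal C}$.)

The full subcategory $\mathcal E=\Phi^{-1}(\mathcal P)$ is closed under colimits and contains the pure tensors. By the universal property, the identity of $\mathcal D\boxtimes\mathcal C$ factors through $\mathcal E$ up to isomorphism. Hence $\mathcal E=\mathcal D\boxtimes\mathcal C$. ∎

Call a morphism $f\colon X\to C$ **atomic** if $f=\theta_C(s)$ for some $F\in\mathcal C^*$, some natural transformation $\theta\colon F\to\operatorname{Hom}(X,-)$ of module-valued functors, and some $s\in F(C)$.

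**Lemma 2 (atomic morphisms cover).** *If every atomic morphism into $C$ factors through a monomorphism $m\colon C'\to C$, then $m$ is invertible.*

*Proof.* Let $\mathcal P$ consist of those $G$ such that, for every natural transformation $\alpha\colon G\to\mathrm{id}_{\mathcal C}$, the component $\alpha_C$ factors through $m$. Factorizations through $m$ are unique, hence compatible, so $\mathcal P$ is closed under colimits.

A transformation $\alpha\colon F\otimes X\to\mathrm{id}_{\mathcal C}$ is adjoint to a transformation $\theta\colon F\to\operatorname{Hom}(X,-)$. By hypothesis, $\theta_C$ lands in the submodule $\operatorname{Hom}(X,C')$. So $\alpha_C$ factors through $m$, and $F\otimes X\in\mathcal P$.

By Lemma 1, $\mathrm{id}_{\mathcal C}\in\mathcal P$. Thus $\mathrm{id}_C$ factors through $m$. ∎

**Lemma 3 (atomic morphisms lift).** *Let $u_i\colon A_i\to B$ be a family of morphisms, and let $q\colon B\to Z$ be the cokernel of $\bigoplus_iA_i\to B$. If $f\colon X\to C$ is atomic and $g\colon C\to B$ satisfies $qg=0$, then $gf$ is a finite sum $\sum_iu_ih_i$ with $h_i\colon X\to A_i$.*

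The condition $qg=0$ is automatic when the $u_i$ are jointly epic.

*Proof.* Write $f=\theta_C(s)$ with $s\in F(C)$. As $F$ is cocontinuous, the sequence of modules
$$\textstyle\bigoplus_iF(A_i)\to F(B)\to F(Z)$$
is exact. So $F(g)s$ is a finite sum $\sum_iF(u_i)t_i$. Applying $\theta_B$ and using naturality gives $gf=\sum_iu_i\,\theta_{A_i}(t_i)$. ∎

**Proposition 4.** *If $\mathcal C$ is complete and abelian, for instance Grothendieck, then it satisfies Ab4\* and Ab6.*

*Proof.* *Ab4\*.* Let $p_j\colon A_j\to B_j$ be epimorphisms, and let $f\colon X\to\prod_jB_j$ be atomic. By Lemma 3, with $g$ the $j$-th projection, each component of $f$ lifts along $p_j$. So $f$ factors through $\prod_jp_j$. By Lemma 2, the image of $\prod_jp_j$ is all of $\prod_jB_j$.

*Ab6.* Let $N$ and $N'$ be the left and right sides of the required identity. Clearly $N'\subseteq N$. Let $f\colon X\to N$ be atomic. For each $j$, apply Lemma 3 with $B=\sum_iL^j_i$, taking $g\colon N\to B$ and $u_i\colon L^j_i\to B$ to be the inclusions. It shows that $f$ lands in a finite sum of the $L^j_i$, hence in a single $L^j_{i_j}$ by directedness. So $f$ lands in $\bigcap_jL^j_{i_j}\subseteq N'$. By Lemma 2, $N'=N$. ∎

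This proves (2)⇒(1) of Theorem B.

## 3. Proof of Theorem A

It remains to show that $\mathcal C$ is automatically complete and Grothendieck. We use two textbook facts.

- **Special adjoint functor theorem** [M, V.8]. Let $\mathcal A$ be complete, locally small and well-powered, with a cogenerator. Then every continuous functor from $\mathcal A$ to a locally small category has a left adjoint. We also use the dual statement.
- **Lattice form of Ab5** [G, §§1.5, 1.8]. In a cocomplete abelian category, filtered colimits are exact if and only if $N\cap\sum_iL_i=\sum_i(N\cap L_i)$ for every subobject $N$ and every directed family of subobjects $L_i$ of an object.

**Step 1: $\mathcal C$ is locally small and complete, and has a generator.** Locally presentable categories have these properties, so this step is needed only for general cocomplete categories. Of Section 2 it uses only Lemma 1, which does not require local smallness.

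Apply Lemma 1 to the class of functors that lie in the colimit closure of some small set of rank-one functors. It shows that $\mathrm{id}_{\mathcal C}$ lies in the colimit closure of a small set $\{F_a\otimes X_a\}$. Put $F=\bigoplus_aF_a$ and $U=\bigoplus_aX_a$. The following properties of a functor $G$ hold for each $F_a\otimes X_a$ and pass to colimits:

- if $F(g)=0$, then $G(g)=0$;
- if $F(g)$ is invertible, then so is $G(g)$;
- for every $C$, the morphisms $U\to G(C)$ are jointly epic.

They therefore hold for $G=\mathrm{id}_{\mathcal C}$. So $F$ is faithful and reflects isomorphisms, and $U$ is a generator. Faithfulness makes $\mathcal C$ locally small.

The functor $F$ sends epimorphisms to surjections. Suppose that two epimorphisms $p,p'$ out of $C$ satisfy $\ker F(p)=\ker F(p')$. Then $F$ inverts both legs of their pushout, so $p$ and $p'$ define the same quotient of $C$. Hence $\mathcal C$ is co-well-powered. By the dual special adjoint functor theorem, the diagonal $\mathcal C\to\mathcal C^{\mathcal J}$ has a right adjoint for every small category $\mathcal J$. Thus $\mathcal C$ is complete.

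**Step 2: $\mathcal C$ is abelian.** It is additive and has kernels and cokernels. So every morphism $u\colon A\to B$ factors as
$$A\xrightarrow{\ p\ }\operatorname{coker}(\ker u)\xrightarrow{\ v\ }\ker(\operatorname{coker}u)\xrightarrow{\ m\ }B,$$
and we must show that $v$ is invertible.

Let $k\colon K\to\operatorname{coker}(\ker u)$ be the kernel of $v$, and let $f\colon X\to K$ be atomic. By Lemma 3, $kf=ph$ for some $h$. Then $uh=mvkf=0$, so $h$ factors through $\ker u$. Hence $kf=ph=0$, and $f=0$. By Lemma 2, $K=0$, so $v$ is a monomorphism.

Now let $f\colon X\to\ker(\operatorname{coker}u)$ be atomic. By Lemma 3, $mf=uh=mvph$ for some $h$. Thus $f=vph$ factors through $v$. By Lemma 2, $v$ is invertible.

**Step 3: conclusion.** Proposition 4 now gives Ab4\* and Ab6. The lattice form of Ab5 is the case of Ab6 with the two families $\{N\}$ and $(L_i)$. So $\mathcal C$ is a Roos category. ∎

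## 4. Proof of Theorem B

Here we use two more classical theorems.

- **Gabriel–Popescu** [PG]. In a Gabriel–Popescu embedding, $S$ is fully faithful and $Q$ is exact. In particular $QS\cong\mathrm{id}$.
- **Eilenberg–Watts** (in this form see [BCJF, §2] over a field, and [St, §2.1] over any base). For an $R$-algebra $\Lambda$ we have $(\operatorname{Mod}\Lambda)^*\simeq\operatorname{Mod}\Lambda^{\mathrm{op}}$. For locally presentable $\mathcal B$, the canonical functor
$$(\operatorname{Mod}\Lambda)^*\boxtimes\mathcal B\to\operatorname{Cocont}(\operatorname{Mod}\Lambda,\mathcal B)$$
is an equivalence. Both sides are the category of left $\Lambda$-module objects in $\mathcal B$.

**Lemma 5** (cf. [BCJF, Corollary 3.4]). *A locally presentable category $\mathcal B$ that is a retract of $\operatorname{Mod}\Lambda$ by cocontinuous $R$-linear functors is dualizable.*

*Proof.* The canonical functor $\mathcal A^*\boxtimes\mathcal B\to\operatorname{Cocont}(\mathcal A,\mathcal B)$ is natural in $\mathcal A$, up to isomorphism. It is an equivalence for $\mathcal A=\operatorname{Mod}\Lambda$. For $\mathcal A=\mathcal B$ it is thus a retract of an equivalence, hence an equivalence. ∎

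Fix any Gabriel–Popescu embedding of $\mathcal C$. We prove the equivalences with (3) and (4) read for this embedding. Since (1) does not mention the embedding, this covers both "every" and "some".

**(1)⇒(3).** This implication is due to Roos [Ro]. We include a proof.

For $E\subseteq\Lambda$, put $EU=\sum_{e\in E}\operatorname{Im}e\subseteq U$. Call a right ideal $\mathfrak a$ *dense* if $\mathfrak aU=U$. The functor $Q$ is exact and cocontinuous, and $Q(\Lambda/\mathfrak a)\cong U/\mathfrak aU$. So $QM=0$ if and only if every element of $M$ has dense annihilator.

We claim that any intersection $\mathfrak a=\bigcap_j\mathfrak a_j$ of dense right ideals is dense. By Ab6, $U$ is the sum of the subobjects $N=\bigcap_jE_jU$, over all choices of finite subsets $E_j\subseteq\mathfrak a_j$. Fix one choice. By Ab4\*, the morphism
$$\textstyle\prod_jU^{E_j}\to\prod_jE_jU$$
is epic. So is its pullback $P\to N$ along the diagonal $N\to\prod_jE_jU$. Every composite $U\to P\to N\subseteq U$ factors through each $U^{E_j}\to U$, so it lies in each $\sum_{e\in E_j}e\Lambda\subseteq\mathfrak a_j$. As $U$ is a generator, it follows that $N\subseteq\mathfrak aU$. This proves the claim.

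By the claim, $\ker Q$ is closed under products. For any modules $M_j$, the units $M_j\to SQM_j$ have kernel and cokernel in $\ker Q$, so their product does too. Therefore
$$\textstyle Q\prod_jM_j\;\cong\;Q\prod_jSQM_j\;\cong\;QS\prod_jQM_j\;\cong\;\prod_jQM_j,$$
compatibly with the projections. So the exact functor $Q$ is continuous, and it has a left adjoint by the special adjoint functor theorem.

**(3)⇒(4).** A left adjoint $H$ of $Q$ is cocontinuous. The functor $QH$ is left adjoint to $QS\cong\mathrm{id}$, so $QH\cong\mathrm{id}$.

**(4)⇒(1).** Being cocontinuous, $H$ is additive. By Lemma 5 with base ring $\mathbb Z$, the category $\mathcal C$ is dualizable over $\mathbb Z$. Apply Proposition 4 over $\mathbb Z$.

**(3)⇒(2).** The left adjoint $H$ is $R$-linear because $Q$ is, and we saw that $QH\cong\mathrm{id}$. So $\mathcal C$ is an $R$-linear retract of $\operatorname{Mod}\Lambda$. Dualizing, the locally presentable category $\mathcal C^*$ is an $R$-linear retract of $\operatorname{Mod}\Lambda^{\mathrm{op}}$. Both are dualizable by Lemma 5. By Theorem A, $\mathcal C^*$ is a Roos category, and in particular Grothendieck.

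**(2)⇒(1).** This is Proposition 4. ∎
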